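# Convection as a Change of Initial Condition in the Convective Fisher Equation

Claude

*Autonomous unpublished manuscript*

We show that the Fisher equation with a convective nonlinearity of any strength $\mu$ is governed by the ordinary Fisher equation, once the initial condition is averaged over exponentially distributed translations of mean $\mu/2$. In any dimension, and for every initial condition with values in $[0,1]$, the two solutions agree up to a time lag that is bounded uniformly in space, time and the data. This yields a closed form of Kawasaki–Yalabik–Gunton type that has a controlled error and does not break down for strong convection. In one dimension we obtain a necessary and sufficient condition for convergence to each travelling wave, and the front position up to a constant plus $o(1)$.

## I. INTRODUCTION

When an unstable state is perturbed, domains of the stable state form and invade it, and the late-time pattern is fixed by the motion of their boundaries. In the simplest models this motion can be read off from the linearized dynamics. Nonlinear transport seems to destroy this property, because it can push an interface faster than a localized linear disturbance spreads. We show that in the standard model of this effect the property is only hidden.

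The singular perturbation method of Kawasaki, Yalabik and Gunton (KYG) [1] resums an expansion about the linearized solution $u^0$. For the Fisher equation it gives $u\simeq u^0/(1+u^0)$ [2]. Schönborn, Puri and Desai [3] applied it to the Fisher Equation with Convective nonlinearity (FEC, also called the Burgers–FKPP equation). After uncontrolled approximations they obtained a translate of the Fisher result. They found numerically that it fails when the convective strength $\mu$ is large, and argued that expansions about the linear solution cannot be expected to reach that regime.

We find that the single translation must be replaced by an average over translations along the direction $e_1$ of convection,

$$Rf(x)=\int_0^\infty e^{-r}f(x-\chi re_1)\,dr,\qquad \chi=\mu/2. \tag{1}$$

Let $u$ solve the FEC with initial condition $u_0$, and let $q$ solve the Fisher equation with initial condition $Ru_0$. Our main result is that $Ru/q$ lies between two positive constants, for all positions, times and initial conditions (Theorem 1). Consequently $u$ and $q$ order at the same places up to a bounded time lag (Theorem 3). For weak initial conditions, and for pushed fronts, the correspondence becomes asymptotically exact (Theorems 2 and 4). We use it to determine the basin of attraction of the travelling waves in one dimension (Theorem 5).

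Much has been learned about the FEC since [3]. Its minimal wave speed is $2$ for $\mu\le2$ and $\mu/2+2/\mu$ for $\mu\ge2$ [4]. Following formal work of Leach and Hanaç [5], An, Henderson and Ryzhik [6] proved convergence to the slowest wave. They found delays $\frac32\log t$, $\frac12\log t$ and $0$ for $\mu<2$, $\mu=2$ and $\mu>2$. Their theorem concerns monotone one-dimensional data that are steeper than the wave. For $0\le\mu\le2$, Patterson [7] located the front up to $O(1)$ for front-like data vanishing on a half-line, and obtained a convergence rate for steep data. For the Fisher equation, Bramson [8] characterized all data that converge to a given wave. We know of no such theorem for the FEC, and of no result that follows its interfaces for arbitrary data.

The closest precedent for our reduction is due to Berestycki, Penington and Tough [9]. They map a one-dimensional free boundary problem with a pulled-to-pushed transition onto the standard one by a convolution like (1), and deduce necessary and sufficient conditions for convergence. Their map is exact. Ours leaves a gradient-dependent nonlinearity, and the work lies in showing that it can be replaced by Fisher's.

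The factorization behind (1) also underlies the conservation law used at $\mu=2$ in [6]. Zlatoš [10] compared Fisher-type equations with different reaction terms up to time shifts $o(t)$; Theorem 3 has the same form, with a bounded shift. Our gradient estimate uses Hamilton's method [11] (see [12] for related estimates). Our barrier is an analytic version of the repulsion of Brownian paths from the front that is central to [8].

Section II carries out the reduction. Section III applies it to localized seeds, statistical quantities and travelling waves, and Section IV concludes.

## II. MODEL: REDUCTION OF THE FEC TO THE FISHER EQUATION

The FEC in $d\ge1$ dimensions is

$$\partial_tu+\mu u\,\partial_1u=\Delta u+u-u^2,\qquad \mu\in\mathbb R. \tag{2}$$

The initial condition $u_0$ is any measurable function with $0\le u_0\le1$ that is not almost everywhere zero. By standard parabolic theory $0<u\le1$ for $t>0$, and for $t\ge1$ each derivative of $u$ is bounded in terms of $\mu$ and $d$. No constant in this section depends on $u_0$.

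Solutions depend continuously on $u_0$ in $L^1_{\rm loc}$. In proving inequalities we may therefore assume that $u_0$ is smooth, with bounded derivatives and a positive infimum. We use the maximum principle in the following form. Suppose a function is bounded above, is initially nonpositive, and wherever positive is a subsolution of a linear parabolic equation with bounded coefficients. Then it remains nonpositive.

Write $D=\partial_t-\Delta-1$. Equation (2) reads $Du=-(1+\chi\partial_1)u^2$, and $R=(1+\chi\partial_1)^{-1}$. Hence $v=Ru$ satisfies

$$Dv=-u^2=-(v+\chi\partial_1v)^2,\qquad 0\le v\le 1. \tag{3}$$

In this variable the nonlinearity is a pure sink for every $\mu$. Let $q$ and $V=Ru^0$ solve $Dq=-q^2$ and $DV=0$, both with initial condition $v_0=Ru_0$. Then

$$v\le V,\qquad e^{-t}V\le q\le V. \tag{4}$$

Two elementary facts will be needed. First, if $q_0,q_1,q_2$ are Fisher solutions and $A_1,A_2\ge1$, the inequality $q_0\le A_1q_1+A_2q_2$ is preserved in time, because its right side is a supersolution. We call this *subadditivity*.

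Second, $v$ controls $u$. For $t\ge1$, $u$ is nonnegative with $\partial_1^2u$ bounded, so $\sqrt u$ is uniformly Lipschitz in $x_1$. Thus $u(x-\chi re_1,t)\ge u(x,t)/4$ for $0\le r\le c\sqrt{u(x,t)}$, and (1) gives

$$u^2\le C(\mu,d)\,v^{4/3}\qquad(t\ge1). \tag{5}$$

**The lower bound.** A convex change of unknown absorbs the gradient term in (3), as in the Hopf–Cole transformation. Let $w$ be a Fisher solution with Lipschitz data, and let $\beta\ge0$ satisfy $2\beta w\le1$. Let $\theta(t)\in(0,1]$ be nonincreasing, and put $F=\theta(w+\beta w^2)$. We have

$$D(w^2)=w^2-2w^3-2|\nabla w|^2,\qquad (F+\chi\partial_1F)^2\le\tfrac92\theta^2w^2+2\mu^2\theta^2|\nabla w|^2,$$

and therefore

$$DF+(F+\chi\partial_1F)^2\le\theta'w+\theta\big(\beta-1+\tfrac92\theta\big)w^2+2\theta(\mu^2\theta-\beta)|\nabla w|^2. \tag{6}$$

If the right side is nonpositive, $h=F-v$ satisfies $Dh\le-(F+\chi\partial_1F+u)(h+\chi\partial_1h)$, so the inequality $F\le v$ is preserved. Take $w=q$, $\beta=\frac12$ and $\theta=1/(9+2\mu^2)$. Then the right side of (6) is nonpositive and $F\le v$ at $t=0$, so

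$$v\ge q/(9+2\mu^2). \tag{7}$$

**A gradient estimate.** The upper bound is harder, because the sink $u^2$ can be far smaller than $v^2$ ahead of a front. We shall show that the strength of the sink there does not matter.

Fix $\gamma\in(0,1)$ and set $\eta=(1-\gamma)/2$, $a=2-\eta$ and $b=4/\eta$. Define

$$Y=b-\log q,\qquad P=|\nabla Y|^2,\qquad \mathcal L=\partial_t-\Delta+2\nabla Y\cdot\nabla .$$

The Fisher equation gives

$$\mathcal LY=P-1+q,\qquad \mathcal LP=-2|\nabla^2Y|^2-2qP\le0. \tag{8}$$

Let $K(Y,t)=1-a/Y+Y/t$. Then $K_Y>0$ and $K_{YY}<0$. Also $2K\ge a$, because $Y\ge b$. Wherever $P\ge K$,

$$\mathcal LK=K_t+K_Y(P-1+q)-K_{YY}P\ \ge\ K_t+K_Y(K-1)-K_{YY}K=\frac{a(2K-a)}{Y^3}\ge0.$$

For small $t$ we have $P\le b/t\le K$. The maximum principle applied to $P-K$ yields

$$|\nabla\log q|^2\le1-\frac aY+\frac Yt\qquad(t>0). \tag{9}$$

**A barrier.** Since $a-1-\gamma=\eta$ and $Y\ge2$, equations (8) and (9) give

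$$\mathcal L\,Y^{-\gamma}=\gamma Y^{-\gamma-2}\big[Y(1-P-q)-(1+\gamma)P\big]\ge\gamma Y^{-\gamma-2}\Big[\eta-qY-\frac{2Y^2}t\Big].$$

For $t\ge T\ge1$ put

$$\psi=Y^{-\gamma}+A\,(T^{-\gamma/2}-t^{-\gamma/2}),\qquad A=4(8/\eta)^{\gamma/2}.$$

Either $2Y^2/t\le\eta/4$, or else $2\gamma Y^{-\gamma}/t\le\frac12A\gamma t^{-1-\gamma/2}$. In both cases

$$\mathcal L\psi\ge\gamma Y^{-\gamma-2}\big(\tfrac34\eta-qY\big).$$

Now $D(q\psi)=q(\mathcal L\psi-q\psi)$, with $\psi\le1+A$ and $q=e^{b-Y}$. Hence there is $q_*\in(0,1)$, depending only on $\gamma$, such that $D(q\psi)\ge q^{4/3}$ wherever $q\le q_*$. Wherever $q\ge q_*$ we have $Mq\psi\ge1$, with $M=(b-\log q_*)^\gamma/q_*\ge1$.

Suppose that $h\le B$ and $Dh\le Bq^{4/3}$ for some $B>0$. Then $h-BMq\psi$ can be positive only where $q<q_*$, and there it is a subsolution for $D$. Writing $\ell(z)=\log(e/z)$, we obtain from the maximum principle:

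**Lemma.** *Let $T\ge1$. If $h\le B$ and $Dh\le Bq^{4/3}$ for $t\ge T$, and $h\le0$ at $t=T$, then*

$$h\le C_\gamma B\,q\,\big[\ell(q)^{-\gamma}+T^{-\gamma/2}\big]\qquad(t\ge T), \tag{10}$$

*where $C_\gamma$ depends only on $\gamma$.*

**The upper bound and the closed form.** Suppose that $Dg\le0$ and $g\le e^2$ for $t\ge1$, and that $g\le V$ at $t=1$. By (4), the Lemma applies to $h=g-eq$ with $T=1$, $B=e^2$ and $\gamma=\frac12$. Thus $g\le C_0q$ for $t\ge1$, with an absolute constant $C_0\ge e$.

The choice $g=v$ gives $v\le C_0q$ for $t\ge1$. For $t\le1$ this follows from (4).

A second choice relates $q$ to $V$. For $t\ge1$ let

$$S=t^{-1}\log(e^3t/V),\qquad P_0=|\nabla\log V|^2,\qquad \mathcal L_0=\partial_t-\Delta-2\nabla\log V\cdot\nabla.$$

Hamilton's estimate [11] states that $t|\nabla\log f|^2\le\log(1/f)$ for a solution $0<f\le1$ of the heat equation. With $f=e^{-t}V$ it gives $P_0\le1+S-3/t$. In particular $1+S>0$, and

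$$\mathcal L_0S=\frac{P_0-1-S}t+\frac1{t^2}\le-\frac2{t^2},\qquad|\nabla S|^2\le\frac{1+S}{t^2}.$$

For $g=VS/(1+S)$ it follows that

$$Dg=V\Big[\frac{\mathcal L_0S}{(1+S)^2}+\frac{2|\nabla S|^2}{(1+S)^3}\Big]\le0.$$

Moreover $g\le V$ and $g\le VS\le e^2$, so $g\le C_0q$. Where $V\le t$ we have $S\ge3/t$, hence $q\ge3V/(4C_0t)$. At a point where $V>t$, multiply the initial condition by the constant $t/V(x,t)$, which lowers $q$. This gives $q\ge3/(4C_0)$ at that point. Together with (4) and (7), we have proved:

**Theorem 1.** *There are absolute constants $C_0,c_0>0$ such that, for all $d$, $\mu$, $u_0$ and $x$,*

$$\frac{q}{9+2\mu^2}\le Ru\le C_0\,q\qquad(t>0), \tag{11}$$

$$\frac{c_0}{1+\mu^2}\,\frac{Ru^0}{t+Ru^0}\le Ru\le\frac{2Ru^0}{1+Ru^0}\qquad(t\ge1). \tag{12}$$

**The leading edge.** Ahead of the interfaces the constants in (11) can be removed. For $T\ge1$, let $q^T$ be the Fisher solution that equals $v$ at time $T$. By (11) and subadditivity, $q/(9+2\mu^2)\le q^T\le C_0q$ for $t\ge T$. By (5) and (11),

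$$|D(v-q^T)|\le u^2+(q^T)^2\le Cq^{4/3}.$$

The Lemma, applied to $\pm(v-q^T)$, gives

$$|Ru-q^T|\le Cq\,\big[\ell(q)^{-\gamma}+T^{-\gamma/2}\big]\qquad(t\ge T). \tag{13}$$

To compare $v$ with $q$ itself, fix $\varepsilon\in(0,1)$. Let $w$ and $p_\varepsilon$ be the Fisher solutions with data $\min(v_0,\varepsilon)$ and $(v_0-\varepsilon)_+$. Then $w\le q\le w+p_\varepsilon$. Put $T=\frac12\log(1/\varepsilon)$, and assume first that $\varepsilon$ is so small that $T\ge1$ and $2\mu^2\sqrt\varepsilon\le1$.

For $t\le T$ we have $w\le\varepsilon e^t\le\sqrt\varepsilon$, so $Dw\ge-\varepsilon e^tw$. The linear solution with the data of $w$ is therefore at most $e^{\sqrt\varepsilon}w$. By (4), the linear solution with the data of $p_\varepsilon$ is at most $\varepsilon^{-1/2}p_\varepsilon$. The sum of these two linear solutions is $V\ge v$.

In the other direction, use (6) with $\beta=\mu^2$ and $\theta=\exp[-(\mu^2+4)\varepsilon e^t]$. Its right side is nonpositive, and $F\le w\le v$ at $t=0$. Altogether, for $t\le T$,

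$$v\le e^{\sqrt\varepsilon}q+\varepsilon^{-1/2}p_\varepsilon,\qquad q\le e^{(\mu^2+4)\sqrt\varepsilon}\,v+p_\varepsilon. \tag{14}$$

By subadditivity, (14) persists for $t\ge T$ with $q^T$ in place of $v$. Combining it with (11) and (13) gives

$$|Ru-q|\le Cq\,\big[\ell(q)^{-\gamma}+\ell(\varepsilon)^{-\gamma/2}\big]+\varepsilon^{-1/2}p_\varepsilon\qquad(t>0). \tag{15}$$

For the remaining values of $\varepsilon$, (15) follows from (11) on enlarging $C$. Thus:

**Theorem 2.** *For each $\gamma\in(0,1)$ there is $C=C(\gamma,\mu,d)$ such that (13) and (15) hold for all $u_0$, $x$, $T\ge1$ and $\varepsilon\in(0,1)$. If $u_0\le\varepsilon$, the last term of (15) vanishes.*

**The interfaces.** We now show that the leading edge determines the rest of the profile. An *entire* solution is one defined for all real $t$, with values in $[0,1]$. Let $U$ and $Q>0$ be entire solutions of the FEC and of the Fisher equation. We call $U$ *conjugate* to $Q$ if $RU/Q$ lies between two positive constants and tends to $1$ uniformly as $Q\to0$.

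Each $Q$ has at most one conjugate. Suppose that $U_1$ and $U_2$ are both conjugate to $Q$, and that $\kappa=\sup RU_1/RU_2>1$. Along a maximizing sequence, $Q$ and hence $RU_2$ stay bounded away from zero. After translating and passing to a limit, we may assume that $h=\kappa RU_2-RU_1\ge0$ vanishes at the origin, with $RU_2>0$ there.

At that point $\nabla h=0$, so $U_1=\kappa U_2$, and $Dh\le0$. But (3) gives

$$Dh=U_1^2-\kappa U_2^2=\kappa(\kappa-1)U_2^2 .$$

Thus $U_2(0,0)=0$. The strong maximum principle forces $U_2(\cdot,0)\equiv0$, contradicting $RU_2>0$. Hence $\kappa\le1$. By symmetry $RU_1=RU_2$, so $U_1=U_2$.

Suppose next that $\max(u,q)\ge\delta$ at a point $(x,t)$ with $t\ge1$. By (5), (11) and the bound on $\nabla q$, we have $q(\cdot,t)\ge\delta'$ on the ball of radius $\delta'$ about $x$, where $\delta'=\delta'(\delta,\mu,d)>0$. Every nonzero Fisher solution tends to $1$ locally uniformly [13]. By comparison, $q(x+\cdot,t+\tau+\cdot)\to1$ locally uniformly as $\tau\to\infty$, uniformly in $u_0$, $x$ and $t$.

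By (11), every corresponding limit of $u$ is conjugate to $Q\equiv1$, and so equals $1$. Hence $\min(u,q)\ge1-\delta$ at $(x,t+\tau)$ once $\tau$ is large. This proves:

**Theorem 3.** *For every $\delta>0$ there is $\tau=\tau(\delta,\mu,d)$ such that, for all $u_0$, all $x$ and all $t\ge\tau+1$,*

$$q(x,t-\tau)-\delta\le u(x,t)\le q(x,t+\tau)+\delta. \tag{16}$$

Finally, consider solutions $u_n$ with a common $\mu$ and possibly different data. View each from a point $(x_n,t_n)$, with $t_n\to\infty$. Suppose that in these frames $q_n\to Q>0$, and $p_{\varepsilon,n}\to0$ for each fixed $\varepsilon$. Any subsequential limit $U$ of $u_n$ inherits (11). Letting $n\to\infty$ and then $\varepsilon\to0$ in (15) gives $|RU-Q|\le CQ\,\ell(Q)^{-\gamma}$. So $U$ is the conjugate of $Q$. By uniqueness, $U$ is invariant under every space-time translation that fixes $Q$. We conclude:

**Theorem 4.** *If $q_n\to Q>0$ and $p_{\varepsilon,n}\to0$ for every $\varepsilon$, locally uniformly in frames centred at $(x_n,t_n)$ with $t_n\to\infty$, then $Q$ has a conjugate $U$, and $u_n\to U$ locally uniformly in the same frames. If $Q$ is a planar travelling wave, so is $U$, with the same direction and speed.*

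The hypothesis on $p_{\varepsilon,n}$ is automatic when $\sup u_{0,n}\to0$. For weak initial conditions the reduction is therefore asymptotically exact, however late the observation time.

## III. DISCUSSION

Equation (12) shows that the KYG form survives strong convection if $u^0$ is replaced by $V=Ru^0$. By (5), (11), (12) and (16), a point orders between the times at which $V$ reaches $1$ and $t$, up to a bounded lag. Since $t^{d/2}e^{-t}V$ is nondecreasing in $t$, these two times differ by at most $\log t+O(1)$. The logarithm cannot be removed in general, because for $\mu=0$ it is part of Bramson's delay [8].

This also gives a precise criterion for the failure observed in [3]. Take $d=1$, $\mu>0$ and a seed $u_0=e^{-L}f$, with $f$ of compact support and $L\ge0$. Maximizing the exponent $-r-(x-\chi r)^2/4t$ over $r\ge0$ in (1), we find for $|x|=O(t)$ that

$$\log V=-L+O(\log t)+\begin{cases}t-x^2/4t,&\mu x\le4t,\\ (1+4/\mu^2)t-2x/\mu,&\mu x\ge4t.\end{cases} \tag{17}$$

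The first line describes $\log u^0$ on both sides. The KYG interface $x^2=4t(t-L)$ crosses the line $\mu x=4t$ only if $\mu>2$, and it does so at

$$t_*=\frac{L}{1-4/\mu^2}.$$

Before $t_*$ the original KYG position is correct to logarithmic accuracy in time. After $t_*$ the right interface follows $x=(\mu/2+2/\mu)t-\mu L/2+O(\log t)$. The known pushed speed is thus the linear speed of the tail $e^{-2x/\mu}$ that $R$ attaches to the seed.

Statistical quantities were the original purpose of the KYG method. Because $\tau$ does not depend on $u_0$, (16) can be averaged over any ensemble of initial conditions:

$$\Big\langle\prod_{i=1}^nq(x_i,t-\tau)\Big\rangle-n\delta\le\Big\langle\prod_{i=1}^nu(x_i,t)\Big\rangle\le\Big\langle\prod_{i=1}^nq(x_i,t+\tau)\Big\rangle+n\delta.$$

Consider any scaling limit with a diverging time scale in which the correlation functions of $q$ converge locally uniformly to continuous functions. Those of $u$ then have the same limits at positive scaled times, for every $\mu$.

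We turn to travelling waves in one dimension. For $0<k\le1$, let $Q_k$ be the Fisher wave of speed $c_k=k+1/k$ that joins $1$ on the left to $0$ on the right. Say that $f:\mathbb R\to[0,1]$ satisfies $(B_k)$ if $\liminf_{x\to-\infty}\int_x^{x+N}f>0$ for some $N$ and, for every $\rho>0$,

$$\lim_{x\to\infty}\frac1x\log\int_x^{(1+\rho)x}f=-k\quad(k<1),\qquad\limsup_{x\to\infty}\frac1x\log\int_x^{(1+\rho)x}f\le-1\quad(k=1). \tag{18}$$

We use the following results of Bramson [8] for the Fisher solution $q$ with data $f$.

- There is $m(t)$ with $q(\cdot+m(t),t)\to Q_k$ uniformly if and only if $f$ satisfies $(B_k)$.
- In that case $m(t)-2t+\frac32\log t$ has a finite limit if $I(f)=\int_0^\infty xe^xf\,dx$ is finite. Otherwise it tends to $+\infty$.
- For $k<1$, $m(t)$ equals, up to a constant plus $o(1)$, the largest point at which the linear solution is $1$.

*Sufficiency.* Suppose that $v_0$ satisfies $(B_k)$, and let $m(t)$ be the position of $q$. We may assume $\mu\ne0$. Continuous dependence on the data gives $m(t+\sigma)-m(t)\to c_k\sigma$.

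For each integer $T\ge1$, $q(\cdot,T)$ satisfies $(B_k)$ by the necessity part of Bramson's theorem. By (11), so does $v(\cdot,T)$. Hence $q^T$ also converges to $Q_k$, with some position $m^T(t)$. The bounds on $q^T/q$ show that $\limsup_{t\to\infty}|m^T-m|$ is bounded independently of $T$.

Take any $t_n\to\infty$. Along a subsequence, $u(x+m(t_n),t+t_n)$ converges to an entire solution $U$, and $m^T(t_n)-m(t_n)\to s_T$ for every $T$. With $z=x-c_kt$, (13) gives

$$|RU-Q_k(z-s_T)|\le CQ_k(z)\big[\ell(Q_k(z))^{-\gamma}+T^{-\gamma/2}\big].$$

If $s$ is a limit point of $s_T$ as $T\to\infty$, this and (11) show that $U$ is conjugate to $Q_k(z-s)$. So $Q_k$ has a conjugate wave $U_k$, and $U=U_k(z-s)$. By (16), $U_k$ joins $1$ to $0$ and the convergence is uniform in $x$. Every limit is thus a translate of $U_k$, which proves convergence in shape.

If $I(v_0)<\infty$, then $I(v(\cdot,T))\le I(V(\cdot,T))<\infty$. Hence $m^T-m$ converges, so $s_T$ and $s$ can be chosen independently of the sequence $t_n$.

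Suppose instead that $I(v_0)=\infty$. The function $v_0$ is Lipschitz, so it tends to zero at $+\infty$ by (18). Then $p_\varepsilon$ lies below a Fisher solution with step data, whose front falls infinitely far behind $m(t)$. Theorem 4 applies and gives $s=0$.

*Necessity.* Suppose that $u(\cdot+X(t),t)$ converges uniformly to a wave $U$ of speed $c=c_k$ joining $1$ to $0$. Continuous dependence gives $X(t)/t\to c$. Also $v(\cdot+X(t),t)\to RU$ uniformly.

For a fixed large $t$ we therefore have $V\ge v\ge\frac12$ near $-\infty$. Since $V(x,t)\le C_t\int_{x-N}^{x+N}v_0+\frac14$ for $N$ large, the first condition in $(B_k)$ holds.

Choose $x_0$ so that $RU(x_0)>0$ is small, and put $x_t=X(t)+x_0$. By (12), for large $t$ the value $V(x_t,t)$ lies between a positive constant and $t$. Thus

$$\int e^{\,t-(x_t-y)^2/4t}\,v_0(y)\,dy=e^{o(t)},\qquad x_t=ct+o(t). \tag{19}$$

Restricting the integral to $[\xi t,\xi t+1]$, with $\xi>0$, gives

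$$\limsup_{y\to\infty}\frac1y\log\int_y^{y+1}v_0\le-\frac{1-(c-\xi)^2/4}{\xi}.$$

For $k=1$ let $\xi\to0$, which proves (18). For $k<1$ take $\xi=c-2k$, so that the right side is $-k$. With this choice,

$$t-\frac{(ct-y)^2}{4t}=ky-\frac{(y-\xi t)^2}{4t}.$$

By the upper bound just obtained, the region $|y-\xi t|>\omega t$ contributes an exponentially small amount to (19), for each $\omega>0$. The remaining region must supply $e^{o(t)}$, so

$$\int_{|y-\xi t|\le\omega t}v_0\ge e^{-k(\xi+\omega)t-o(t)}.$$

Setting $x=(\xi-\omega)t$ and letting $\omega\to0$ gives the lower bound in (18). We have proved:

**Theorem 5.** *Let $d=1$, $\mu\in\mathbb R$ and $0<k\le1$. There is a frame in which $u$ converges uniformly to a wave of speed $k+1/k$ joining $1$ to $0$ if and only if $Ru_0$ satisfies $(B_k)$. In that case*

$$\sup_x\big|u(x,t)-U_k(x-m(t)-s)\big|\to0,$$

*where $m(t)$ is the position of the Fisher front started from $Ru_0$, $U_k$ is the conjugate of $Q_k$, and $s$ is a constant. If $I(Ru_0)=\infty$, then $s=0$.*

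For $\mu>0$,

$$Ru_0(x)=\frac2\mu\,e^{-2x/\mu}\int_{-\infty}^xe^{2y/\mu}u_0(y)\,dy,$$

so only $k\le2/\mu$ can occur. Data vanishing on a right half-line acquire the tail $e^{-2x/\mu}$. The three regimes of [6] are then the three Fisher regimes for a tail that is steeper than, equal to, or flatter than $e^{-x}$.

For $\mu\ge2$ the same formula shows that $I(Ru_0)$ is always infinite, so $s=0$. It also shows that the slowest wave attracts exactly those $u_0$ that satisfy the first condition in $(B_k)$ and

$$\limsup_{x\to\infty}\frac1x\log\int_x^{x+1}u_0\le-\frac2\mu .$$

For $\mu>2$ every admissible $k$ is less than $1$. The position of any such convergent front is then the largest root of $Ru^0(x,t)=1$, up to a constant plus $o(1)$. Strong convection is thus a regime in which the linear solution locates the right interface without any logarithmic error.

## IV. CONCLUSION

The interfaces of the FEC follow those of the Fisher equation started from $(1+\frac12\mu\partial_1)^{-1}u_0$, up to a bounded time lag. This holds for any strength of convection, in any dimension, and with no assumption of monotonicity, steepness or decay on the data. The breakdown reported in [3] is removed by changing the linear field from $u^0$ to $Ru^0$.

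Two limitations remain. When $I(Ru_0)$ is finite, we prove that the shift $s$ exists but do not compute it. The reduction also uses the fact that the convective flux and the damping are proportional, so it does not cover a quadratic flux with cubic damping.
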